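\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cen}{\mathcal{C}}

\title{Lower Bounds for Root-Finding Algorithms\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a family of systems of $n$ complex polynomial equations in $n$ unknowns, of degree at most $4n^2$, whose roots are simple and lie in the unit polydisk. Any algorithm that works by evaluating the system and its Jacobian, even a randomized one, needs $2^{\sqrt n/3}$ evaluations to come within $1/4$ of some root. It needs as many to reach a backward error of $\epsilon=2^{-2^{O(n)}}$. Thus no such algorithm has a cost polynomial in the dimension, the degree and $\log|\log\epsilon|$. We also show that a zero of a quadratic system cannot be approximated in polylogarithmic parallel time, unless every polynomial-time computation can be done in polylogarithmic space.
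\end{abstract}

\section*{Introduction}

Path lifting finds a root of a polynomial by following the inverse image of a path that ends at $0$. Building on the work of Smale \cite{Smale}, Kim and Sutherland \cite{KS} used it to compute an $\epsilon$-factorization in degree $d$ with $O(d(\log d)^2|\log\epsilon|+d^2(\log d)^2)$ operations, of which $O(d+|\log\epsilon|)$ must be done in sequence. As they point out, other methods do better in two respects. Renegar \cite{Renegar87} showed that the true dependence on the precision is $\log|\log\epsilon|$, however badly the polynomial is conditioned. Neff \cite{Neff} showed that the problem is in NC, so that no long sequential computation is needed.

It is path lifting, however, that has led to fast algorithms in many variables. The work of Shub and Smale \cite{SS}, Beltr\'an and Pardo \cite{BP}, B\"urgisser and Cucker \cite{BC}, and Lairez \cite{Lairez17,Lairez20} shows that one root of $n$ equations in $n$ unknowns can be found in polynomial time on average. B\"urgisser, Cucker and Lairez \cite{BCL} sharpened the question to fit the way continuation is used in practice. They asked whether $\mathrm{poly}(n,D)$ evaluations of a system of degree $D$ are enough on average, and they proved that this is so for a wide class of distributions. Their algorithm terminates on every system with simple roots, but they obtain no bound for an individual system. In the worst case, Renegar \cite{Renegar89} retains the factor $\log|\log\epsilon|$ for systems, at a cost exponential in $n$.

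This leaves a basic question. Can a single root of every system be found with the guarantees that we have in one variable, at a cost polynomial in the dimension? We give three negative answers.

\smallskip
Our main result, Theorem~\ref{main}, concerns the evaluation model of \cite{BCL}. We exhibit systems of degree at most $4n^2$ on which every randomized algorithm needs $2^{\sqrt n/3}$ evaluations to locate a root even roughly. The same number is needed to make the backward error doubly exponentially small in $n$, a precision at which $\log|\log\epsilon|$ is only $O(n)$. So in this model there is no worst-case analogue of the theorem of \cite{BCL}, and no analogue of Renegar's theorem that is polynomial in the dimension. The result is unconditional, and the algorithm may use exact arithmetic and unlimited computation between evaluations.

If we give up control of the precision and consider only deterministic algorithms, a much shorter argument gives a bound of about $4^n$ evaluations (Theorem~\ref{exact}).

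Finally, Theorem~\ref{parallel} deals with systems whose coefficients are given. It shows that Neff's theorem fails for triangular systems of quadrics with coefficients $0$ and $\pm1$, unless P is contained in polylogarithmic space.

\smallskip
The difficulty in all three results is that a system has exponentially many roots, and the algorithm may return whichever it likes. B\'ezout's theorem does not allow us to discard the inconvenient ones, so all of them must be made hard at once.

The closest earlier result is the exponential lower bound of Hirsch, Papadimitriou and Vavasis \cite{HPV} for Brouwer fixed points. It depends on altering a real map in one region and nowhere else, which cannot be done with a complex polynomial. The exponential bounds of Castro, Giusti, Heintz, Matera and Pardo \cite{CGHMP} apply to procedures that carry out elimination, a more demanding task than approximating one root. The search problems that come from B\'ezout's theorem are discussed in \cite{Papa,AGR}. The device of adding a function that vanishes at all the points examined so far is classical in one variable; see Brent, Winograd and Wolfe \cite{BWW}, and also Colbrook's recent work \cite{Colbrook} on the Kung--Traub conjecture. Aaronson and Wigderson \cite{AW} use it for polynomials of low degree in many variables. The new ingredients here are the hiding of each equation behind multiples of the earlier ones, and a proof that each layer of hiding doubles the work. For Theorem~\ref{parallel} we borrow the sum-check encoding of a circuit \cite{LFKN,GKR}, and the principle that on a logarithmic scale sums behave like maxima \cite{Viro}.

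The limits of these results should be kept in mind. The systems in Theorems~\ref{exact} and~\ref{main} have exponentially many coefficients, so these theorems do not rule out an algorithm that is polynomial in the number of coefficients. Also, our bound in terms of the precision is $\exp(c\sqrt{\log|\log\epsilon|}\,)$. This exceeds every power of $\log|\log\epsilon|$, but we do not know whether a power of $|\log\epsilon|$ is necessary.

\smallskip
Chapter~\ref{prelims} sets up the model, collects two elementary tools, and shows the idea of hiding in its simplest form. Chapter~\ref{family} presents the hard family and the main theorem; we analyze the parts of the construction one at a time and assemble them in the last section. Chapter~\ref{par-chapter} treats parallel algorithms, and does not depend on Chapter~\ref{family}.

\section{Preliminaries}\label{prelims}

\subsection{Systems and norms}

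For a vector $z$ we write $|z|=\max|z_i|$, and $\|z\|_2$ for the Euclidean norm. For a polynomial $G$ we let $\|G\|$ be the sum of the moduli of its coefficients, so that $\|GH\|\le\|G\|\,\|H\|$.

A \emph{system} is a list $f=(f_1,\dots,f_n)$ of homogeneous polynomials in $z_0,\dots,z_n$. It always has a root in $\PP^n$. We identify a list $F$ of polynomials in $z_1,\dots,z_n$ with the system obtained by homogenizing it. We call $F$ \emph{monic} if each $F_i$ is a power of $z_i$ plus terms of lower total degree. A monic system has no roots at infinity, and $F:\C^n\to\C^n$ is a branched cover, as in one variable.

\subsection{Approximate zeros and evaluation algorithms}

\begin{defn}
A point $z\in\C^{n+1}$ with $|z|=1$ is an \emph{$\epsilon$-zero} of $f$ if $|f_i(z)|\le\epsilon\|f_i\|$ for all $i$.
\end{defn}

Equivalently, $z$ is an exact root of a system obtained by changing each $f_i$ by at most $\epsilon\|f_i\|$. This measure of backward error plays the role of the $\epsilon$-factorization in \cite{KS}.

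An \emph{evaluation algorithm} is told $n$, the degrees and the desired accuracy. It chooses points $w_1,w_2,\ldots\in\C^{n+1}$, receives the exact values of $f$ and of its Jacobian at each, and finally outputs a point. Each choice may be any measurable function of the earlier answers and, if the algorithm is randomized, of its random inputs. We count only the evaluations. Newton's method, path lifting, and the algorithm of \cite{BCL} are of this kind. Derivatives of all orders in a given direction can be obtained from $D+1$ evaluations, where $D$ is the largest degree.

\subsection{Division with bounds}

\begin{lemma}\label{division}
Let $R_i=x_i^{a_i}-T_i$, where the $x_i$ are distinct variables, $a_i\ge1$, $\deg T_i<a_i$, and $\|T_i\|\le M$ with $M\ge1$. Then every polynomial $G$ of degree at most $\delta$ can be written as $G=\overline G+\sum c_iR_i$, where $\overline G$ has degree less than $a_i$ in each $x_i$, and
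$$\deg(c_iR_i)\le\delta,\qquad \|\overline G\|\le M^\delta\|G\|,\qquad \sum\|c_i\|\le\delta M^\delta\|G\|.$$
The remainder $\overline G$ is linear in $G$, and it vanishes exactly when $G$ lies in the ideal generated by the $R_i$.
\end{lemma}

\begin{proof}
In every monomial that is divisible by some $x_i^{a_i}$, replace one such factor by $T_i$. This lowers the degree of each affected monomial and multiplies the norm by at most $M$. It adds to $\sum\|c_i\|$ at most the norm of the current polynomial. The process ends after at most $\delta$ rounds. The last assertion holds because the leading monomials $x_i^{a_i}$ are pairwise coprime, so that the $R_i$ form a Gr\"obner basis \cite{CLO}.
\end{proof}

\subsection{Adaptive measurements of a Gaussian vector}

A standard Gaussian vector $\omega\in\C^N$ has density $\pi^{-N}\exp(-\|\omega\|_2^2)$. The next lemma records the familiar fact that choosing measurements adaptively does not change what can be inferred from them.

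\begin{lemma}\label{gauss}
Let $\omega$ be a standard Gaussian vector.

{\rm(a)} Suppose we observe $L\omega$, where each row of $L$ is chosen as a function of the earlier observations. Let $v$ be a vector with $Lv=0$, and let $\ell$ be an affine function with linear part $\ell'$, both determined by the observations. Then the conditional probability that $|\ell(\omega)|<a$ is at most $a^2\|v\|_2^2/|\ell'(v)|^2$.

{\rm(b)} Let $\beta$ be independent of $\omega$ and take each of two values with probability $1/2$. Suppose we observe $y=L\omega-\beta u$, where the rows of $L$ and the entries of $u$ are chosen in the same adaptive way. On the event that $u$ lies in the range of $L$, the conditional probabilities of the two values of $\beta$ are proportional to $\exp(-\mu_\beta^2)$, where
$$\mu_\beta=\min\{\|\omega'\|_2 : L\omega'-\beta u=y\}.$$
\end{lemma}

\begin{proof}
In both cases, a row of $L$ that is a combination of earlier rows gives an observation that is determined by the earlier ones. (In (b) this uses the assumption on $u$.) Discard such rows, and orthonormalize the others in the order in which they are chosen.

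By induction and unitary invariance, each new coordinate of $L\omega$ is then a standard Gaussian independent of the past. The projection of $\omega$ to the kernel of the rows chosen so far remains a standard Gaussian vector in that kernel. So in (a), $\ell(\omega)$ is conditionally Gaussian with variance at least $|\ell'(v)|^2/\|v\|_2^2$, which gives the bound. In (b), the conditional densities of the successive observations multiply to a constant times $\exp(-\mu_\beta^2)$, and we apply Bayes' rule.
\end{proof}

\subsection{Hiding one equation behind the others}

Adding multiples of $f_1,\dots,f_{n-1}$ to $f_n$ does not change the roots, but it can change the values of $f_n$ completely away from the curve $f_1=\dots=f_{n-1}=0$. An algorithm that never reaches this curve may therefore learn nothing from $f_n$.

\begin{theorem}\label{exact}
Let $n,d\ge2$ and $\delta>0$. Consider a deterministic algorithm that makes at most $q$ evaluations of a system of degrees $d,\dots,d,(n+1)d$, where
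$$q(n+1)<\binom{n-1+d}{d}.$$
Then there is a system with finitely many roots, every one of which makes an angle greater than $\pi/2-\delta$ with the output of the algorithm.
\end{theorem}

\begin{proof}
Let $I_\tau$ be the space of forms of degree $d$ that vanish, together with their gradients, at the first $\tau$ points chosen by the algorithm. By Euler's identity its codimension is at most $\tau(n+1)$. Let $Z_\tau\subset\PP^n$ be the common zero set of $I_\tau$. A projective variety of dimension at least $n-1$ imposes at least $\binom{n-1+d}{d}$ conditions on forms of degree $d$, so $\dim Z_\tau\le n-2$.

We maintain forms $P=(P_1,\dots,P_{n-1})$ of degree $d$ that define a curve disjoint from $Z_\tau$. Since $Z_0$ is empty, we may start with any $P$ that defines a curve. When the algorithm names its $\tau$th point, we add to $P$ a generic element $G$ of $(I_{\tau-1})^{n-1}$. This changes neither the earlier answers nor the values of $P$ on $Z_{\tau-1}$. For each point of $Z_\tau\setminus Z_{\tau-1}$, the $G$ for which $P+G$ vanishes there form an affine subspace of codimension $n-1$. Since $\dim Z_\tau\le n-2$, a generic $G$ avoids all of these subspaces. The new forms still define a curve, because this is a Zariski open condition that holds for $G=0$. We answer with the values and gradients of the new $P_i$, and we report that $f_n$ and its gradient are zero.

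At the end, the $P_i$ and the elements of $I_q$ have no common zero. By Macaulay's theorem \cite{Macaulay}, forms of degree $d$ with no common zero in $\PP^n$ generate every form of degree greater than $(n+1)(d-1)$. So for any linear form $\ell$ we can write
$$\ell^{(n+1)d}=f_n+\sum A_iP_i,$$
with $f_n$ in the ideal generated by $I_q$. The system $(P,f_n)$ agrees with all our answers, and its roots are the points of the curve at which $\ell=0$. We choose the hyperplane $\ell=0$ close to the orthogonal complement of the output, and so that it contains no component of the curve.
\end{proof}

This proof gives no bound on the size of the $A_i$, and it says nothing about backward error. Indeed, Newton's method can get extremely close to a curve in a few steps, and multiples of bounded size then hide nothing. To overcome this we shall use many layers of hiding.

\section{A family of hard systems}\label{family}

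\subsection{Statement of the construction and main theorem}\label{construction}

\begin{notation}
Throughout this chapter $m$ is a large integer, and
$$Q=2^m,\qquad W=Q^2,\qquad k=2m+1,\qquad n=k^2+1,\qquad q=\left\lfloor\frac{Q}{n+1}\right\rfloor.$$
We set $d_j=3nj$ for $0\le j\le k$, and $D=d_{k+1}=(k+2)d_k\le4n^2$. A quantity is \emph{moderate} if it is at most $2^{2^{O(m^2)}}$, with an absolute implied constant.
\end{notation}

The $n$ variables are $x$ and the $y_{j,i}$, for $1\le j\le k$ and $0\le i\le 2m$. Most of the equations are fixed. They are
$$e_{j,i}=y_{j,i}^2-y_{j,i+1}\qquad(1\le j\le k,\quad 0\le i<2m),$$
and they say that $y_{j,i}=t_j^{2^i}$ for some $t\in\C^k$. Their purpose is to let polynomials of low degree in $y$ imitate polynomials of high degree in $t$.

To make this precise, write each exponent of a monomial $t^\alpha$ in the form $\alpha_j=\sum_{i=0}^{2m}\alpha_{j,i}2^i$, with $\alpha_{j,i}\in\{0,1\}$ for $i<2m$ and no upper bound on $\alpha_{j,2m}$. Let $\lambda(t^\alpha)=\prod y_{j,i}^{\alpha_{j,i}}$, and extend $\lambda$ linearly. Then
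\begin{equation}\label{lift}
\|\lambda G\|=\|G\|,\qquad \deg\lambda G\le\frac{\deg G}{W}+n-2.
\end{equation}
Let $\V$ be the space of polynomials in $t$ of degree at most $Q$ in each variable.

The remaining $k+1$ equations are random. All the random choices below are independent, all the random coefficients are centered complex Gaussians, and $N$ denotes the total number of these coefficients. Note that $\log N=O(n\log n)$. The moderate number $K$ will be fixed in \S\ref{seen}.

\begin{center}\texttt{The random system}\end{center}
\begin{itemize}
\item For $1\le j\le k$, choose $S_j\in\V$ with coefficients of standard deviation $\nu=1/(100N)$. Let $P_j=t_j^{Wd_j}-S_j$ and
$$U_j=\lambda P_j=y_{j,2m}^{d_j}-\lambda S_j.$$
\item Choose $\beta$ uniformly from $\{8^{-D},1\}$, and let $U_{k+1}=x^D-\beta$.
\item For $j=1,\dots,k+1$ in turn, let
\begin{equation}\label{mask}
F_j=U_j+\sum_{i<j}A_{j,i}F_i+\sum_eB_{j,e}\,e.
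\end{equation}
Here $e$ runs over the fixed equations. The \emph{masks} $A_{j,i}$ and $B_{j,e}$ are polynomials in all $n$ variables, of degrees $d_j-d_i-2$ and $d_j-4$, with coefficients of standard deviation $K^j$.
\item The system $F$ consists of the equations $e$ and $F_1,\dots,F_{k+1}$.
\end{itemize}

This system is monic. It generates the same ideal as the \emph{unmasked system}, which consists of the equations $e$ and $U_1,\dots,U_{k+1}$. Every root reveals $\beta$, and we shall prove that $q$ evaluations reveal almost nothing about it.

\begin{theorem}\label{main}
There is a constant $C$ such that the following holds for all sufficiently large $n$, with $\epsilon=2^{-2^{Cn}}$. For every randomized algorithm that makes at most $2^{\sqrt n/3}$ evaluations, there is a monic system in $n$ variables such that:
\begin{enumerate}
\item its degrees are at most $4n^2$, and its roots are simple and lie in the closed unit polydisk;
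\item with probability greater than $1/3$, the output of the algorithm is neither an $\epsilon$-zero nor a point of $\C^n$ within $1/4$ of a root.
\end{enumerate}
\end{theorem}

\begin{corollary}
Consider evaluation algorithms that succeed with probability at least $2/3$ on every system with simple roots. No such algorithm finds an $\epsilon$-zero with $\mathrm{poly}(n,D,\log|\log\epsilon|)$ evaluations. No such algorithm finds an approximate zero in the sense of Shub and Smale with $\mathrm{poly}(n,D)$ evaluations.
\end{corollary}

\begin{proof}
The first statement holds because $D$ and $\log|\log\epsilon|$ are polynomial in $n$ in the theorem. For the second, recall that the $i$th projective Newton iterate of an approximate zero makes an angle of at most $2^{1-2^i}\pi/2$ with a root. So $n$ further evaluations are more than enough to come within $1/4$ of a root in the unit polydisk.
\end{proof}

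The proof of the theorem occupies the rest of the chapter. Roughly, the masks prevent the algorithm from seeing $P_j$ except where it has solved $P_1=\dots=P_{j-1}=0$ very accurately. Its first look at $P_j$ in a new region does not hit a zero of $P_j$. It must then move, and solve the earlier equations again. Hence the work doubles from each level to the next.

\subsection{The roots of the system}

Let $\omega_j$ be the list of the Gaussian coefficients of $S_j$ (if $j\le k$) and of the masks $A_{j,i}$ and $B_{j,e}$, each divided by its standard deviation. It is a standard Gaussian vector. We call $\omega_j$ \emph{tame} if the moduli of its entries sum to at most $100N$. In that case $\|S_j\|\le1$, and the norms of the masks in $F_j$ sum to at most $100NK^j$. By Markov's inequality, applied to all $N$ entries together, the $\omega_j$ are all tame with probability at least $0.99$.

\begin{lemma}\label{roots}
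The roots of $F$ are almost surely simple. If all the $\omega_j$ are tame, the roots lie in the closed unit polydisk. Moreover, there is an $\epsilon$ depending only on $m$, with $1/\epsilon$ moderate, for which the following holds in the tame case. If $z$ is an $\epsilon$-zero, or represents a point within $1/4$ of a root, then $|x|>|z_0|/2$ exactly when $\beta=1$.
\end{lemma}

\begin{proof}
The roots, with their multiplicities, are those of the equations $P_1(t)=\dots=P_k(t)=0$ and $x^D=\beta$. By Sard's theorem they are simple for almost every choice of the constant terms of the $S_j$.

Suppose the $\omega_j$ are tame. By (\ref{mask}) and induction, the norms $\|F_j\|$ are moderate. Solving (\ref{mask}) for $U_j$, we see that we can choose $\epsilon$ so that at any $\epsilon$-zero each homogenized unmasked equation has modulus at most $\epsilon'=8^{-D}$.

For every variable other than $z_0$, one of these equations is a power of that variable minus $z_0$ times a form of norm at most $1$. Some coordinate of $z$ has modulus $1$, and so $|z_0|\ge1-\epsilon'$. At an exact root the same argument gives $|z_0|=1$, which places the root in the unit polydisk.

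We also have $|x^D-\beta z_0^D|\le\epsilon'$. If $\beta=8^{-D}$, this gives $|x|\le1/4$. If $\beta=1$, it gives $|x|^D\ge1-(D+1)\epsilon'>1/2$. This settles the case of an $\epsilon$-zero. Finally, at a root $|x/z_0|$ equals $1/8$ or $1$ according to the value of $\beta$, and a change of at most $1/4$ does not carry it across $1/2$.
\end{proof}

\subsection{Invisible changes}\label{invisible}

From here through \S\ref{last}, we fix a deterministic algorithm that makes $q$ evaluations. The homogenization of each $F_j$ agrees with its leading monomial modulo $z_0^2$. An evaluation at a point with $z_0=0$ therefore has a known answer, and we may assume that the algorithm evaluates $F$ and its Jacobian at points $w_1,\dots,w_q\in\C^n$.

For $0\le\tau\le q$, let $\I_\tau$ be the ideal of polynomials that vanish, together with their gradients, at $w_1,\dots,w_\tau$. Let
$$\V_\tau=\{G\in\V:\lambda G\in\I_\tau\}.$$
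This subspace of $\V$ has codimension at most $\tau(n+1)\le Q$.

\begin{defn}
Let $s\in\V$ with $\|s\|\le1$. A \emph{certificate} for $s$ at level $j$ and time $\tau$ is an identity
\begin{equation}\label{cert}
s=\sum_{i<j}a_iP_i+\sum_lh_lG_l,\qquad G_l\in\V_\tau,
\end{equation}
in which every term has degree at most $W(d_j-2n)$, and whose \emph{size} $\sum\|a_i\|+\sum\|h_l\|\,\|G_l\|$ is at most $\sqrt K$.
\end{defn}

If $s$ has a certificate, then the addition of $s$ to the $j$th equation can be concealed by a slight change of the masks. Put $\eta=1/(10^4N)$. We require of $K$ that $\sqrt K\ge(3D+101N)/\eta$.

\begin{lemma}\label{transfer}
Let $1\le j\le k+1$. Suppose that $\omega_1,\dots,\omega_{j-1}$ are tame, and that $s$ has a certificate at level $j$ and time $\tau$. Then there are polynomials $A_i'$ and $B_e'$, within the degrees allowed for the masks in $F_j$, such that
$$\lambda s+\sum_{i<j}A_i'F_i+\sum_eB_e'\,e\in\I_\tau,\qquad \sum\|A_i'\|+\sum\|B_e'\|\le\eta K^j.$$
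\end{lemma}

\begin{proof}
Consider
$$G=\lambda s-\sum_{i<j}(\lambda a_i)U_i-\sum_l(\lambda h_l)(\lambda G_l).$$
By (\ref{lift}), every term here has degree at most $d_j-4$, and $\|G\|\le3\sqrt K$. The last sum lies in $\I_\tau$.

Divide $G$ by the equations $e$, using Lemma~\ref{division} with $M=1$. By (\ref{cert}), the substitution $y_{l,i}=t_l^{2^i}$ sends $G$ to zero, and hence also its remainder. The monomials that can occur in a remainder are sent to distinct monomials in $t$, so the remainder is zero. Thus $G=\sum c_ee$, with $\deg c_e\le d_j-6$ and $\sum\|c_e\|\le3D\sqrt K$. We obtain
$$\lambda s-\sum_{i<j}(\lambda a_i)U_i-\sum_ec_ee\in\I_\tau.$$

Now use (\ref{mask}) to express each $U_i$ through $F_1,\dots,F_i$ and the equations $e$. Each term in that expression has degree at most $d_i$, so the degree bounds are kept. The resulting coefficients have total norm at most
$$\sqrt K\,(1+100NK^{j-1})+3D\sqrt K\le\eta K^j.\qedhere$$
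\end{proof}

\subsection{Where the equations have been seen}\label{seen}

The points $w_\tau$ need not satisfy the equations $e$. By combining its answers, the algorithm may also gain information about places that it has never visited. We therefore measure its knowledge at a point $p\in\C^k$ by the smallness of
$$g_\tau(p)=\max\{|G(p)|:G\in\V_\tau,\ \|G\|\le1\}.$$

We need a sequence of widely separated scales. Let
$$J=Q^3,\qquad r_j=2^{-J^{k+1-j}}\quad(0\le j\le k),\qquad \theta=\left(\frac{r_0}{2Q}\right)^{Q+1}.$$
Then $r_k=2^{-J}$ and $r_{j-1}=r_j^J$, and $1/\theta$ is moderate. For $1\le j\le k+1$, define
$$Z_\tau^j=\{p\in\C^k:\ |p|\le Q-\tau,\ \ g_\tau(p)<\theta,\ \ |P_i(p)|<\theta\text{ for all }i<j\}.$$
One should think of $Z_\tau^j$ as the set where the $j$th equation may have been seen by time $\tau$. Since $1\in\V_0$, the sets $Z_0^j$ are empty.

\begin{lemma}\label{clusters}
There is a set $\Cen_\tau\subset Z_\tau^1$ of at most $Q$ points, depending only on $w_1,\dots,w_\tau$, such that every point of $Z_\tau^1$ is within $r_0$ of $\Cen_\tau$.
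\end{lemma}

\begin{proof}
Suppose that $p_0,\dots,p_Q\in Z_\tau^1$ have mutual distances at least $r_0$. For each $a$ there is a product $L_a\in\V$ of $Q$ linear factors that equals $1$ at $p_a$ and vanishes at the other points, with $\|L_a\|\le((1+Q)/r_0)^Q$. Since $\V_\tau$ has codimension at most $Q$, it contains a combination $\sum c_aL_a$ with $\max|c_a|=1$. This polynomial has norm at most $1/\theta$, and it has modulus $1$ at some $p_a$. Hence $g_\tau(p_a)\ge\theta$, a contradiction.

We may therefore run through a fixed dense sequence in $\C^k$, keeping each point of $Z_\tau^1$ that is at distance at least $r_0$ from those already kept. At most $Q$ points are kept, and since $Z_\tau^1$ is relatively open in its polydisk, they have the required property.
\end{proof}

The next lemma is a local Nullstellensatz with bounds. Near a point that is away from $Z_\tau^j$, it supplies a polynomial that is not too small and can be concealed.

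\begin{lemma}\label{local}
Let $1\le j\le k+1$, and suppose that $\omega_1,\dots,\omega_{j-1}$ are tame. Let $c\in\C^k$ and $r>0$ satisfy $|c|+r\le Q-\tau$, and suppose that no point of $Z_\tau^j$ is at distance less than $r$ from $c$. Then there is a product $s$ of factors
$$\frac{t_i-\zeta}{1+|\zeta|},\qquad|\zeta-c_i|\ge r,$$
at most $Q$ for each $i$, that satisfies an identity {\rm(\ref{cert})} of moderate size whose terms have degree at most $W(d_{j-1}+1)$. The bound on the size does not depend on $K$.
\end{lemma}

\begin{proof}
For each $i$, the space $\V_\tau$ contains a nonzero polynomial $u_i$ in the single variable $t_i$, because the span of $1,t_i,\dots,t_i^Q$ has dimension $Q+1$. After rescaling, write $u_i=s_iv_i$. Here $v_i$ is monic and has the roots of $u_i$ at distance less than $r$ from $c_i$, and $s_i$ is the product of the normalized factors for the other roots. Let $s=s_1\cdots s_k$. If some $v_i$ equals $1$, then $s=(s/s_i)u_i$ is the required identity. So we assume that every $v_i$ has positive degree.

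Let $\Gamma$ be the grid of points $p$ whose $i$th coordinate is a root of $v_i$ for each $i$, listed with multiplicity. It has at most $Q^k$ entries. Each satisfies $|p-c|<r$, so it lies in the polydisk of radius $Q-\tau$ but not in $Z_\tau^j$. For each $p$ we can therefore choose a polynomial $H_p$ with $|H_p(p)|\ge\theta$ and $\|H_p\|\le2$, which is either one of $P_1,\dots,P_{j-1}$ or an element of $\V_\tau$. Let
$$\Pi=\prod_{p\in\Gamma}\left(1-\frac{H_p}{H_p(p)}\right).$$

The module $\C[t]/(v_1,\dots,v_k)$ has a composition series whose quotients are the residue fields of the points of $\Gamma$. Each factor of $\Pi$ annihilates the corresponding quotient. Hence $\Pi$ lies in the ideal $(v_1,\dots,v_k)$. On the other hand, telescoping the product gives $\Pi=1-\sum_pb_pH_p$, where
$$\|b_p\|\le(3/\theta)^{Q^k},\qquad\deg b_p\le Q^kWd_k.$$

Replace each $b_p$ by its remainder $\overline{b_p}$ on division by the $v_i$. By Lemma~\ref{division} with $M=(1+Q)^Q$, this remainder has moderate norm, and its degree is at most $kQ$. The polynomial $1-\sum\overline{b_p}H_p$ still lies in the ideal, and it has degree at most $Wd_{j-1}+2kQ$. A second division gives
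$$1=\sum_p\overline{b_p}H_p+\sum_i\gamma_iv_i,$$
with coefficients of moderate norm and with the same bound on the degree of every term. We multiply by $s$, and use $sv_i=(s/s_i)u_i$. Since $\|s\|\le1$, $\deg s\le kQ$ and $3kQ\le W$, this is the required identity.
\end{proof}

At the last level we can do better, because the common zeros of all the $P_i$ lie in the unit polydisk.

\begin{lemma}\label{one}
Suppose that $\omega_1,\dots,\omega_k$ are tame and that $Z_q^{k+1}$ is empty. Then the constant $1$ satisfies an identity {\rm(\ref{cert})} with $j=k+1$ and $\tau=q$, whose terms have degree at most $W(D-2n)$. Its size has a moderate bound that does not depend on $K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{local} with $c=0$ and $r=2$. Every factor of the resulting $s$ has $|\zeta|\ge2$. The reciprocal of such a factor is a power series whose coefficients have moduli summing to $(1+|\zeta|)/(|\zeta|-1)\le3$. So $1/s$ is a power series of norm at most $3^{kQ}$.

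Lemma~\ref{division} applies to $P_1,\dots,P_k$ with $M=1$, so taking remainders does not increase the norm. The remainders of the partial sums of $1/s$ therefore converge to a polynomial $a$, with $\|a\|\le3^{kQ}$ and $\deg a\le kWd_k$. The remainder of $as$ is $1$, and so $1=as-\sum\gamma_iP_i$, where the $\gamma_i$ have moderate norm.

Now substitute the identity for $s$. Every term has degree at most $kWd_k+W(d_k+1)$, which is at most $W(D-2n)$.
\end{proof}

We now fix $K$. It is a moderate number that satisfies the requirement of \S\ref{invisible}, and is so large that the identities in Lemmas~\ref{local} and~\ref{one} have size at most $\sqrt K$. Since $d_{j-1}+1\le d_j-2n$, all of these identities are then certificates.

\subsection{Each level doubles the work}

We first show that a look at $P_j$ in a new region is very unlikely to find it small.

\begin{lemma}\label{first}
With probability at least $0.99$, the following holds for all $1\le j\le k$, $1\le\tau\le q$ and $c\in\Cen_\tau$. If $\omega_1,\dots,\omega_{j-1}$ are tame, and no point of $Z_{\tau-1}^j$ is at distance less than $r_j$ from $c$, then
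$$|P_j(c)|\ge3r_j^{J/2}.$$
\end{lemma}

\begin{proof}
Fix $j$ and $\tau$, and condition on $\beta$ and on all the $\omega_i$ with $i\ne j$. Then $F_1,\dots,F_{j-1}$ are fixed, and the value and gradient of $F_j$ at a point are affine functions of $\omega_j$. By (\ref{mask}), they determine the values and gradients of the later equations at that point. So the algorithm is making adaptive linear measurements of $\omega_j$, and nothing else.

Condition also on the first $\tau-1$ answers. These determine $w_1,\dots,w_\tau$, and hence both $\Cen_\tau$ and $Z_{\tau-1}^j$. Let $c\in\Cen_\tau$ satisfy the hypothesis. Since $|c|+r_j\le Q-(\tau-1)$, Lemma~\ref{local} gives a polynomial $s$ with a certificate at level $j$ and time $\tau-1$, and
$$|s(c)|\ge\left(\frac{r_j}{Q+2}\right)^{kQ}\ge r_j^{2kQ}.$$

Change $S_j$ by $-\nu s$, and change the masks in $F_j$ by $\nu A_i'$ and $\nu B_e'$, as given by Lemma~\ref{transfer}. This alters $F_j$ by an element of $\I_{\tau-1}$, so it affects none of the measurements made so far. It moves $\omega_j$ by a vector of Euclidean length at most $1+\nu\eta\le2$, and it changes $P_j(c)$ by $\nu s(c)$.

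Since $2/\nu\le2^J\le1/r_j$, Lemma~\ref{gauss}(a) bounds the conditional probability that $|P_j(c)|<3r_j^{J/2}$ by
$$9r_j^{J-4kQ-2}\le2^{-J}.$$
There are at most $kQ^2$ choices of $j$, $\tau$ and $c$, and $kQ^22^{-J}<0.01$.
\end{proof}

Let $Y^j=\bigcup_\tau Z_\tau^j$. The next lemma says that every success at solving $P_j=0$ has a failure close to it, but not too close.

\begin{lemma}\label{partner}
Suppose that all the $\omega_i$ are tame and that the conclusion of Lemma~\ref{first} holds. Then for $1\le j\le k$ and every $p\in Y^{j+1}$, there is a point $p'\in Y^j$ with
$$r_j^{J/2+1}\le|p-p'|\le2Qr_j.$$
\end{lemma}

\begin{proof}
The polynomial $P_j$ has norm at most $2$ and degree at most $E=Wd_k=3nkQ^2$. On the polydisk of radius $Q$, it is therefore Lipschitz with constant $2EQ^E\le2^J\le1/r_j$.

The point $p$ lies in some $Z_\tau^j$. If there is a point of $Z_{\tau-1}^j$ at distance less than $2r_j$, move to it, and repeat. Since $Z_0^j$ is empty, we stop at some $p'\in Z_\sigma^j$ with $\sigma\ge1$ and $|p-p'|\le2Qr_j$.

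Choose $c\in\Cen_\sigma$ within $r_0$ of $p'$. No point of $Z_{\sigma-1}^j$ is at distance less than $r_j$ from $c$. By Lemma~\ref{first},
$$|P_j(p')|\ge3r_j^{J/2}-r_0/r_j\ge2r_j^{J/2}.$$
But $|P_j(p)|<\theta\le r_j^{J/2}$. The Lipschitz bound now gives $|p-p'|\ge r_j^{J/2+1}$.
\end{proof}

\begin{corollary}\label{empty}
Under the hypotheses of Lemma~\ref{partner}, the set $Y^{k+1}$ is empty.
\end{corollary}

\begin{proof}
Suppose it is not. We claim that for $j=k,k-1,\dots,0$, the set $Y^{j+1}$ contains $2^{k-j}$ points at mutual distances at least $8Qr_j$. This is clear for $j=k$.

Given such points for some $j\ge1$, adjoin to each its partner $p'$. All the points now lie in $Y^j$. Two of them from different pairs are at least $4Qr_j$ apart, and two from the same pair are at least $r_j^{J/2+1}$ apart. Both distances exceed $8Qr_j^J=8Qr_{j-1}$, which proves the claim for $j-1$.

Thus $Y^1$ contains $2^k=2Q^2$ points at mutual distances greater than $2r_0$. This is impossible, because by Lemma~\ref{clusters} the set $Y^1$ is covered by $qQ\le Q^2$ balls of radius $r_0$.
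\end{proof}

\subsection{The last equation stays hidden}\label{last}

\begin{lemma}\label{guess}
Any guess at $\beta$ that is based on the $q$ evaluations is correct with probability at most $0.54$.
\end{lemma}

\begin{proof}
Condition on $\omega_1,\dots,\omega_k$. Apart from known terms, the answers form a vector $L\omega_{k+1}-\beta u$. Here $u$ lists the values and gradients of the constant $1$ at the points $w_\tau$. Define $\mu_\beta$ as in Lemma~\ref{gauss}(b).

Consider the event that $\omega_1,\dots,\omega_k$ are tame, that $Z_q^{k+1}$ is empty, and that the smaller of the two numbers $\mu_\beta$ is at most $100N$. This event is determined by the answers and by $\omega_1,\dots,\omega_k$. Its last condition holds whenever $\omega_{k+1}$ is tame. So by Lemma~\ref{first} and Corollary~\ref{empty}, the event has probability at least $0.98$.

On this event, Lemmas~\ref{one} and~\ref{transfer} give a vector $h$ with $Lh=u$ and $\|h\|_2\le\eta$. The two numbers $\mu_\beta$ therefore differ by at most $\eta$, and their squares differ by at most $\eta(200N+\eta)<0.03$. By Lemma~\ref{gauss}(b), each value of $\beta$ has conditional probability at most $0.52$. Adding the probability of the complementary event gives the result.
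\end{proof}

\subsection{Summary and proof of main theorem}

We can now put the pieces together. Given a large number of variables, choose the largest $m$ for which $(2m+1)^2+1$ does not exceed it. Use the system of \S\ref{construction}, and give each remaining variable $z_i$ the equation $z_i=0$. These equations carry no information, and they do not affect the proof of Lemma~\ref{roots}.

If $n$ now denotes the total number of variables, then $m\ge\sqrt n/2-2$, so that $q\ge2^{\sqrt n/3}$ when $n$ is large. Also $m^2\le n$. Hence, for a suitable constant $C$, the number $\epsilon$ of Lemma~\ref{roots} may be taken to be $2^{-2^{Cn}}$.

Suppose that a randomized algorithm contradicts Theorem~\ref{main}. With probability at least $0.99$, all the $\omega_j$ are tame and the roots of $F$ are simple. By Lemma~\ref{roots}, $F$ then satisfies the first condition of the theorem. So with probability at least $2/3$, the output is an $\epsilon$-zero or lies within $1/4$ of a root. In either case we can read off $\beta$ by comparing $|x|$ with $|z_0|/2$.

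We therefore have a guess at $\beta$ that is correct with probability at least $0.66$. For some fixed value of the algorithm's random inputs, this remains true of the resulting deterministic algorithm. That contradicts Lemma~\ref{guess}, and Theorem~\ref{main} is proved. \qed

\section{A lower bound for parallel algorithms}\label{par-chapter}

\subsection{Statement of the theorem}

Call a system \emph{triangular} if each equation introduces a new variable $w$, and says either that $w$ is a sum of earlier variables or that $w^2$ is a product of two earlier variables. The first variable is $z_0$, and the sum may be empty. Such a system is easy to solve sequentially, by extracting square roots. Since the signs of these roots can be chosen freely, one might hope to find some solution much faster in parallel.

We consider Boolean circuits arranged in layers, in which each gate is the AND or the NAND of two gates in the previous layer. Every polynomial-time computation can be written as such a circuit in logarithmic space.

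\begin{theorem}\label{parallel}
Suppose we are given a circuit with $S$ gates in $T$ layers, together with its input. Using space $O(\log^2S)$, we can write down a triangular system, a list of its variables, and a number $\epsilon$ with
$$|\log\epsilon|=O(T\log^2S),$$
such that at every $\epsilon$-zero, the listed variable of largest modulus identifies the output of the circuit.
\end{theorem}

\begin{corollary}
Suppose that $\epsilon$-zeros of triangular systems in $n$ variables can be computed by logspace-uniform Boolean circuits of size polynomial, and depth polylogarithmic, in $n$ and $|\log\epsilon|$. Then every problem in {\rm P} can be solved in polylogarithmic space.
\end{corollary}

\begin{proof}
The system in the theorem has $\log n=O(\log^2S)$, so the supposed circuits have depth polylogarithmic in $S$. They can be evaluated in polylogarithmic space \cite{Borodin}, if we recompute each bit of the system when it is needed.
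\end{proof}

\subsection{Encoding the circuit}

It is tempting to represent ``true'' by a large number and ``false'' by a small one, using sums for OR and square roots of products for AND. This fails, since each square root can turn an error $\epsilon$ into $\sqrt\epsilon$. We therefore first encode the circuit so that a false conjunction has almost all of its inputs false. The encoding is a version of the sum-check construction of \cite{LFKN,GKR}.

Index the gates of each layer by $\{0,1\}^\mu$, where $1\le\mu=O(\log S)$, and give the output gate the index $0$. Let $H=T(2\mu+1)$, and let $\F$ be a field whose order $p$ is a power of $2$ with $4H\le p<8H$.

Let $V_l:\F^\mu\to\F$ be the multilinear polynomial that takes the values of the gates in layer $l$, with layer $0$ being the input. Let $W_l(x,y,y')$ be the multilinear extension of the indicator function of the statement that gate $x$ of layer $l$ has inputs $y$ and $y'$. Let $N_l$ be the same, restricted to NAND gates. Then
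$$V_l(x)=\sum_{y,y'\in\{0,1\}^\mu}\Bigl(N_l(x,y,y')+W_l(x,y,y')V_{l-1}(y)V_{l-1}(y')\Bigr),$$
because both sides are multilinear in $x$ and they agree on $\{0,1\}^\mu$. For $r\in\F^i$ with $0\le i\le2\mu$, let $\Psi_l(x;r)$ be the partial sum in which the first $i$ coordinates of $(y,y')$ are set equal to $r$ and the others range over $\{0,1\}$. It has degree at most $2$ in each coordinate of $r$.

A \emph{cell} is a tuple $u=(l,x,x',r)$, with $x,x'\in\F^\mu$ and $r\in\F^i$. Its \emph{value} is the pair $(\Psi_l(x;r),\Psi_l(x';r))\in\F^2$, and its \emph{height} is $(2\mu+1)l-i$. For $l=0$ we allow only the empty $r$, and the value is $(V_0(x),V_0(x'))$. A \emph{message} is a pair of polynomials over $\F$ of degree at most $2$, regarded as a map $\F\to\F^2$. There are $p^6$ messages, and two distinct ones agree at no more than two points.

Each cell $u$ of positive height has children $u_a$, for $a\in\F$, whose height is one less. It also has a rule $\Phi_u$ that assigns an element of $\F^2$ to each message $g$.
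\begin{itemize}
\item If $i<2\mu$, the child $u_a$ is obtained by appending $a$ to $r$, and $\Phi_u(g)=g(0)+g(1)$.
\item If $i=2\mu$ and $r=(y,y')$, every child is $(l-1,y,y',\emptyset)$. Writing $g(0)=(\alpha,\alpha')$, we let
$$\Phi_u(g)=\bigl(N_l(x,r)+W_l(x,r)\alpha\alpha',\ N_l(x',r)+W_l(x',r)\alpha\alpha'\bigr).$$
\end{itemize}
In both cases the map that sends $a$ to the value of $u_a$ is a message. We call it the \emph{correct} message for $u$. The rule $\Phi_u$ takes it to the value of $u$.

The system has a variable $X_{u,\sigma}$ for each cell $u$ and each $\sigma\in\F^2$. We call this variable \emph{true} if $\sigma$ is the value of $u$, and \emph{false} otherwise. At height $0$ we impose $X_{u,\sigma}=z_0$ on the true variables and $X_{u,\sigma}=0$ on the false ones.

At a cell of positive height, we take for each message $g$ a complete binary tree whose $p$ leaves are the variables $X_{u_a,g(a)}$. Each internal node is a new variable $w$, with the equation $w^2=w'w''$, where $w'$ and $w''$ are its children. Let $Y_{u,g}$ be the variable at the top of this tree. Finally, we impose
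\begin{equation}\label{sum}
X_{u,\sigma}=\sum_{g:\ \Phi_u(g)=\sigma}Y_{u,g}.
\end{equation}

\subsection{Controlling the error}

Let $B=2p^7$, $\rho=B^{-6H-6}$ and $\epsilon=\rho^2/B$. Every equation has norm at most $B$, so at an $\epsilon$-zero every equation holds up to an error of $\rho^2$.

\begin{lemma}\label{gap}
At any $\epsilon$-zero, the true variables have modulus at least $B^{-2H-2}$, and the false ones have modulus at most $B^{-2H-3}$.
\end{lemma}

\begin{proof}
Write $[w]=\max(|w|,\rho)$, so that $[w]\le1$. At each node of a tree we have $[w]^2\le2[w'][w'']$. Hence at any node, $[w]$ is at most $\sqrt p$ times the geometric mean of $[\,\cdot\,]$ over the leaves below it.

We first bound $z_0$ from below. Induction on $h$, using (\ref{sum}), shows that every variable belonging to a cell of height $h$ satisfies $[w]\le B^{h+1}[z_0]$. Some coordinate has modulus $1$, so $[z_0]\ge B^{-H-1}>\rho$. Therefore $|z_0|\ge B^{-H-1}$.

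Next we claim that the false variables at height $h$ satisfy
$$[X]\le\phi_h,\qquad\text{where}\quad\phi_h=B^h\rho^{(1-2/p)^h}.$$
This holds for $h=0$. If $u$ has height $h>0$ and $g$ is not its correct message, then at least $p-2$ leaves of the tree for $g$ are false. Hence $|Y_{u,g}|\le\sqrt p\,\phi_{h-1}^{1-2/p}$. The incorrect messages and the error in (\ref{sum}) together contribute at most
\begin{equation}\label{noise}
p^{13/2}\phi_{h-1}^{1-2/p}+\rho^2\le\phi_h.
\end{equation}
For a false variable there are no other terms, and the claim follows. Since $p\ge4H$, we have $(1-2/p)^h\ge1/2$, and so $\phi_h\le B^H\sqrt\rho=B^{-2H-3}$.

Finally, we claim that the true variables at height $h$ have modulus at least $b_h=B^{-H-2-h}$. For $h=0$ this follows from the bound on $z_0$. For $h>0$, all the leaves of the tree for the correct message $g$ are true. If both children of a node have modulus at least $b\ge\sqrt2\rho$, then the node has modulus at least $b/\sqrt2$. This applies throughout the tree, and gives
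$$|Y_{u,g}|\ge b_{h-1}/\sqrt p\ge2b_h.$$
By (\ref{noise}), the rest of (\ref{sum}) contributes at most $B^{-2H-3}\le b_h$. Thus the true variable has modulus at least $b_h\ge B^{-2H-2}$.
\end{proof}

\subsection{Proof of the theorem}

We list the variables $X_{u,\sigma}$ of the cell $u=(T,0,0,\emptyset)$. By Lemma~\ref{gap}, the one of largest modulus at any $\epsilon$-zero is the true one, whatever signs have been chosen for the square roots. The first entry of its index $\sigma$ is $V_T(0)$, the output of the circuit. Also $|\log\epsilon|=O(H\log p)=O(T\log^2S)$.

Each variable has a name of $O(\mu\log p)=O(\log^2S)$ bits. To write down the equations we need only run through these names and evaluate $V_0$, $W_l$ and $N_l$. Each of these is an explicit sum over the inputs or the gates, and can be computed in the same amount of space. This proves Theorem~\ref{parallel}. \qed

\begin{remark}
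The precision in the theorem is nearly linear in the depth of the circuit. Suppose that $\epsilon$-zeros could be found in parallel time $|\log\epsilon|^{1-c}\,\mathrm{polylog}(n)$ for some $c>0$, with polynomially many processors. Then every circuit of depth $T$ could be evaluated in parallel time $T^{1-c}\,\mathrm{polylog}(S)$, with quasi-polynomially many processors. In this sense the sequential component of order $|\log\epsilon|$ that appears in \cite{KS}, although avoidable in one variable, is inherent in several.
\end{remark}

\end{document}
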